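\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{theorem}{Theorem}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}

\begin{document}

\title{The Best Constant for Lacunary Sequences\\ with Large Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the largest distance $\delta(\rho)$ such that every integer sequence with consecutive
ratios at least $\rho$ has a dilate staying that far from the integers.
First, we determine $\delta(\rho)$ up to an error $O(\rho^{-4})$. The classical nested interval
bound turns out to be accurate to order $\rho^{-3}$, and the correction at that order is an explicit
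sawtooth function of $\rho$. The same constant gives the extremal Kronecker constant and the
extremal circular chromatic number for such sequences. Then we consider colorings of lacunary distance
graphs. We prove that the ratio $23/6$ guarantees three colors, so that the classical
threshold $4$ is not optimal, and that the ratio $3.58$ does not.
\end{abstract}

Let $\T=\R/\Z$ and let $\|\cdot\|$ denote the distance to the nearest integer. For $\rho>1$, a finite or
infinite set $S=\{n_1<n_2<\cdots\}$ of positive integers is {\em $\rho$-lacunary} if
$n_{j+1}\ge\rho n_j$ for all $j$. Regard the arc $(-\delta,\delta)\subset\T$ as a {\em hole}, and say that
$\theta$ survives if none of the points $n_j\theta$ falls into it. The size of the largest hole which leaves
a survivor, and its worst case for a given ratio, are measured by
\[
\kappa(S)=\max_{\theta\in\T}\ \inf_{n\in S}\|n\theta\|,
\qquad
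\delta(\rho)=\inf\{\kappa(S): S \mbox{ is $\rho$-lacunary}\}.
\]

Erd\H{o}s \cite{E} asked whether survivors always exist. That $\delta(\rho)>0$ for every $\rho>1$ goes back to
Khintchine \cite{Kh} and was proved again by de Mathan \cite{dM} and Pollington \cite{Po}.
Katznelson \cite{Ka} connected the problem with a second question of Erd\H{o}s, on the chromatic number
of the {\em distance graph} $G(S)$, in which two integers are joined when their difference lies in $\pm S$.
Cutting $\T$ into equal arcs and coloring $x$ by the arc containing $x\theta$ shows that
$\chi(G(S))\le\lceil 1/\kappa(S)\rceil$.

Much of the quantitative work concerns ratios close to $1$, where Peres and Schlag \cite{PS} proved
$\delta(1+\ve)\ge c\,\ve/|\log\ve|$. For larger ratios, a nested interval argument gives
\begin{equation}
\label{eq:classical}
\delta(\rho)\ \ge\ \frac12-\frac1{2(\rho-1)},\qquad \rho>2 .
\end{equation}
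Versions of this argument appear in \cite{T,KR,Ka,RTV}. It yields four colors when $\rho\ge3$
and three colors when $\rho\ge4$; see Ruzsa, Tuza and Voigt \cite{RTV}. In the other direction,
$\kappa(\{1,q\})=\frac12-\frac1{2(q+1)}$ for even $q$. These bounds already disagree at order $\rho^{-2}$, and
to our knowledge the term of that order has not been identified. This leaves two questions.

\begin{enumerate}
\item[1.] {\bf What is $\delta(\rho)$ when $\rho$ is large?} Is the truth closer to
\eqref{eq:classical} or to the examples?
\end{enumerate}

\begin{enumerate}
\item[2.] {\bf Is the ratio $4$ needed for three colors?} If not, how far can it be lowered?
\end{enumerate}

The nested interval argument follows a single interval of survivors, and it takes the hole to be in
the worst position at each step. This may seem wasteful, since the hole is fixed at the origin and there
are many intervals to choose from. We show that a suitable lacunary set can take away both advantages.
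It can imitate any prescribed motion of the hole, and it can reduce the survivors to copies of one interval.
What remains is a problem about a single interval which is repeatedly stretched and cut.
Its first two steps determine $\delta(\rho)$ up to $O(\rho^{-4})$, and its third step lowers the threshold
for three colors.


\section{Statement of Results}
\label{results}

Throughout, $\{\rho\}$ denotes the fractional part of $\rho$. The quantity $1-2\delta$ is the length
of the complement of the hole, and our estimates are simplest in terms of its reciprocal.

\bigskip
\noindent {\bf A. Large Ratios}

\medskip
Our first result answers Question 1. Define
\[
\vf(\rho)=\min\Big\{\{\rho\},\ \frac{2(1-\{\rho\})}{\rho}\Big\}.
\]
This function vanishes at the integers, rises steeply to a height of about $2/\rho$, and then falls
back to zero at the next integer.

\begin{theorem} {\bf (The Best Constant for Large Ratios)}
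\label{thm:large}
For all $\rho\ge100$,
\[
\rho-1+\vf(\rho)-\frac{8}{\rho^2}\ \le\ \frac1{1-2\delta(\rho)}\ \le\ \rho-1+\vf(\rho)+\frac{34}{\rho^2}.
\]
In particular,
\[
\delta(\rho)=\frac12-\frac1{2(\rho-1)}+\frac{\vf(\rho)}{2\rho^2}+O(\rho^{-4}).
\]
\end{theorem}

Thus \eqref{eq:classical} is correct through order $\rho^{-2}$, while at order $\rho^{-3}$ the answer
depends on the position of $\rho$ between consecutive integers. Theorem~\ref{thm:large} is proved in
Section~\ref{large}.

\medskip
\noindent
{\bf Two related extremal problems.}
The {\em angular Kronecker constant} of $S$ (see \cite{GH,HR}) is
\[
\alpha(S)=\sup_{\gamma:S\to\T}\ \inf_{\theta\in\T}\ \sup_{n\in S}\|n\theta-\gamma(n)\| .
\]
The {\em circular chromatic number} $\chi_c(G)$ of a graph (see \cite{Z}) is the infimum of the numbers $1/\delta$ for
which some map $c$ from the vertices to $\T$ satisfies $\|c(x)-c(y)\|\ge\delta$ on every edge.
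The first quantity allows arbitrary targets in place of a fixed hole, and the second allows arbitrary
maps in place of $x\mapsto x\theta$. Neither change affects the worst case.

\begin{proposition}
\label{prop:same}
Let $S$ range over the $\rho$-lacunary sets. Then
\begin{enumerate}
\item[(a)] $\sup_S\alpha(S)=\frac12-\delta(\rho)$ for every $\rho>1$;
\item[(b)] $\sup_S\chi_c(G(S))=1/\delta(\rho)$ for every $\rho>3$.
\end{enumerate}
\end{proposition}

Together with Theorem~\ref{thm:large}, this gives the following.

\begin{corollary}
As $\rho\to\infty$,
\[
\sup_S\alpha(S)=\frac1{2(\rho-1+\vf(\rho))}+O(\rho^{-4}),\qquad
\sup_S\chi_c(G(S))=2+\frac{2}{\rho-2+\vf(\rho)}+O(\rho^{-4}).
\]
\end{corollary}

\medskip
\noindent {\bf B. Three Colors}

\medskip
Our second result answers the first part of Question 2 in the negative. It is proved in Section~\ref{three}.

\begin{theorem} {\bf (The Threshold for Three Colors)}
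\label{thm:three}
\begin{enumerate}
\item[(a)] If $S$ is $\frac{23}{6}$-lacunary, then $\kappa(S)\ge\frac13$ and $\chi(G(S))\le3$.
\item[(b)] There is a finite $3.58$-lacunary set $S$ with $\chi(G(S))=4$.
\end{enumerate}
\end{theorem}

Hence the largest chromatic number of a $\rho$-lacunary distance graph is $4$ for $3\le\rho\le3.58$ and is
$3$ for $\rho\ge23/6=3.833\ldots$. (The graph $G(\{1,q\})$ is not bipartite when $q$ is even.)

\begin{remark}
We do not determine the exact threshold between $3.58$ and $23/6$.
Nor do we improve the known bounds on $\delta(\rho)$ as $\rho\to1$. Proposition~\ref{prop:same}(a) holds in that
regime, but our reduction to a single interval needs a large hole.
\end{remark}


\section{Reduction to a Single Interval}
\label{reduction}

We begin with the stretching and cutting problem and its relation to $\delta(\rho)$. We then prove
Proposition~\ref{prop:same} and record the elementary geometry used for both theorems.

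\subsection{Survivor sets}

Fix $M>1$ and put $\delta=\frac12(1-\frac1M)$. Multiplication by $M$ turns the complement of the hole into a
translate of $[0,1]+M\Z$. For $s\in\R$, we call
\[
C(s)=s+[0,1]+M\Z
\]
a {\em comb}, and we call its components {\em teeth}. The gaps between teeth are open intervals of length $M-1$.
For $x\in\R$,
\begin{equation}
\label{eq:comb}
Mx\in C(s)\quad\Longleftrightarrow\quad \|x+\delta-s/M\|\ge\delta .
\end{equation}

A {\em schedule} is a sequence of ratios $r_i\ge\rho$ and shifts $s_i\in\R$, $i\ge1$. Its {\em survivor sets} are
\[
E_0=[0,1],\qquad E_i=(r_iE_{i-1})\cap C(s_i).
\]
Writing $R_i=r_1\cdots r_i$, we have $E_i=R_i\cdot\{y\in[0,1]:R_jy\in C(s_j)\mbox{ for } 1\le j\le i\}$.
The schedule is {\em fatal} if $E_i=\emptyset$ for some $i$.

Translating $E_i$ has the same effect as changing the later shifts. Since the shifts are arbitrary, we
translate survivor sets freely. If $E_i$ contains a whole tooth, that tooth can serve as a new $E_0$.
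This gives the following criterion.
\begin{enumerate}
\item[{\bf (R)}] If there is $k$ such that, for every schedule, one of $E_1,\ldots,E_k$ contains a tooth, then no
schedule is fatal.
\end{enumerate}

\begin{proposition}
\label{prop:reduction}
\begin{enumerate}
\item[(a)] If no schedule is fatal, then $\kappa(S)\ge\delta$ for every $\rho$-lacunary set $S$.
\item[(b)] If some schedule is fatal and there is an integer $q$ with $\rho\le q<2M-1$, then $\kappa(S)<\delta$ for
some finite $\rho$-lacunary set $S$.
\end{enumerate}
\end{proposition}

For $\rho>2$ and $M=\rho-1$, the interval $r_1E_0$ has length at least $M+1$ and so contains a tooth.
Thus \eqref{eq:classical} is the case $k=1$ of {\bf (R)}.

\subsection{Moving the hole}

The next lemma shows that moving holes can be imitated by a fixed one. The set it produces is a union of
widely separated blocks, a familiar way of building thin sets with strong distribution properties
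(compare \cite{AHK}).

\begin{lemma}
\label{lem:shifts}
Let $\{g_1<\cdots<g_n\}$ be $\rho$-lacunary, let $\gamma_1,\ldots,\gamma_n\in\T$ and let $0<\delta\le\frac12$. Suppose that
\[
\min_i\|g_ix+\gamma_i\|<\delta\qquad\mbox{for all }x\in\T .
\]
Then $\kappa(S)<\delta$ for some finite $\rho$-lacunary set $S$.
\end{lemma}

\begin{proof}
By compactness there is $\eta>0$ such that the minimum is always less than $\delta-\eta$. Fix an integer
$N>1/\eta$ and let $U=\{\theta:\|N!\,\theta\|<\delta\}$. This open set contains every rational with denominator at most $N$.

If $\theta\notin U$, then for each $\gamma\in\T$ there are arbitrarily large integers $m$ with $\|m\theta-\gamma\|<\eta$.
We may therefore choose positive integers $m_1,\ldots,m_n$ with $m_{i+1}\ge\rho m_i$ and $\|m_i\theta-\gamma_i\|<\eta$ for all $i$.
These inequalities persist near $\theta$. Cover the compact set $\T\setminus U$ by finitely many such neighborhoods
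$V_1,\ldots,V_J$, and denote the integers attached to $V_j$ by $m_{j,i}$.

For any positive integer $K_j$, the block
\[
B_j=\{g_iK_j+m_{j,i}:1\le i\le n\}
\]
is $\rho$-lacunary. Choosing $K_1,\ldots,K_J$ successively large, we make $S=\{N!\}\cup B_1\cup\cdots\cup B_J$
$\rho$-lacunary as well. If $\theta\in U$, then $\|N!\,\theta\|<\delta$. If $\theta\in V_j$, the hypothesis with
$x=K_j\theta$ gives an index $i$ for which
\[
\|(g_iK_j+m_{j,i})\theta\|\le\|g_ix+\gamma_i\|+\|m_{j,i}\theta-\gamma_i\|<\delta .
\]
So $\min_{n\in S}\|n\theta\|<\delta$ for all $\theta$, and $\kappa(S)<\delta$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:reduction}}

(a) We may assume that $S$ is infinite. Put $r_i=n_{i+1}/n_i$ and $s_i=M\delta(1-R_i)$. For $y\in[0,1]$, define $\theta$ by
$Mn_1\theta=M\delta+y$. By \eqref{eq:comb}, $\|n_1\theta\|\ge\delta$, and $\|n_{i+1}\theta\|\ge\delta$ if and only if
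$R_iy\in C(s_i)$. The sets $R_i^{-1}E_i$ are nonempty, compact and nested. Any $y$ in their intersection gives
the required $\theta$.

\medskip\noindent
(b) Suppose that $E_k=\emptyset$. This says that every $y\in[0,1]$ has $R_iy\notin C(s_i)$ for some $i\le k$,
which is an open condition on the ratios. After increasing them slightly we may assume that $r_i\in\Z[1/q]$.
Choose $N$ such that $q^NR_i\in\Z$ for all $i\le k$.

We first thin out the teeth of $F_0=C(0)$. Suppose that $F_j=a_j+[0,1]+q^jM\Z$, and put
$a_{j+1}=qa_j+\frac{q-1}2$. The interval $qa_j+[0,q]$ contains the tooth $a_{j+1}+[0,1]$ at its center. It meets no other
tooth of $C(a_{j+1})$, because $\frac{q-1}2<M-1$. Hence
\[
F_{j+1}:=(qF_j)\cap C(a_{j+1})=a_{j+1}+[0,1]+q^{j+1}M\Z .
\]
Starting from $a_0=0$, we conclude that if $q^jz\in C(a_j)$ for $0\le j\le N$, then
\[
q^Nz=a_N+y+q^NM\ell\qquad\mbox{with } y\in[0,1],\ \ell\in\Z .
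\]
Since $q^NR_iM\ell\in M\Z$, the condition $q^NR_iz\in C(s_i+R_ia_N)$ is then equivalent to $R_iy\in C(s_i)$. It
therefore fails for some $i\le k$.

Thus no $z\in\R$ satisfies all of these comb conditions for the integers
\[
1,\ q,\ \ldots,\ q^N,\ q^NR_1,\ \ldots,\ q^NR_k .
\]
These integers form a $\rho$-lacunary set. Taking $z=Mx$ and using \eqref{eq:comb}, we obtain the
hypothesis of Lemma~\ref{lem:shifts}, and (b) follows.

\subsection{Proof of Proposition~\ref{prop:same}}

(a) Taking $\gamma\equiv\frac12$ gives $\alpha(S)\ge\frac12-\kappa(S)$. Conversely, let $0\le a<\alpha(S)$. There is $\gamma$ such
that the open sets $\{\theta:\|n\theta-\gamma(n)\|>a\}$, $n\in S$, cover $\T$, and finitely many of them suffice.
On the set with index $n$ we have $\|n\theta-\gamma(n)+\frac12\|<\frac12-a$. Lemma~\ref{lem:shifts} gives
$\delta(\rho)<\frac12-a$. Hence $\alpha(S)\le\frac12-\delta(\rho)$.

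\medskip\noindent
(b) We use a winding number argument of the kind familiar from the theorems of Payan \cite{Pa} and Youngs \cite{Y}.
We claim no novelty for the following lemma, and include its proof for completeness.

\begin{lemma}
\label{lem:winding}
Let $\delta>\frac14$, and suppose that $c:\Z\to\T$ satisfies $\|c(x+n)-c(x)\|\ge\delta$ for all $x\in\Z$ and $n\in S$.
Then $\kappa(S)\ge\delta$.
\end{lemma}

\begin{proof}
Let $H$ be the subgroup generated by $S$ and let $a=\frac12-\delta<\frac14$. For $x\in H$ and $n\in\pm S$, write
$c(x+n)-c(x)\equiv\frac12+u(x,n) \pmod 1$ with $|u(x,n)|\le a$. For $n,n'\in\pm S$, the number
\[
u(x,n)+u(x+n,n')-u(x,n')-u(x+n',n)
\]
is an integer of absolute value at most $4a<1$, so it vanishes.

Suppose that $\ell_1+\cdots+\ell_p=0$ with $\ell_i\in\pm S$, and set
$W(x)=\sum_i u(x+\ell_1+\cdots+\ell_{i-1},\ell_i)$. Then $W(x)+p/2\in\Z$. Summing the identity above around the
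closed walk gives $W(x+n)=W(x)$ for $n\in\pm S$, so $W$ is constant on $H$. Let $\psi(n)\in[-a,a]$ be the average of
$u(\cdot,n)$ under a translation invariant mean on $H$. Averaging $W$ shows that
$\sum_i(\frac12+\psi(\ell_i))\in\Z$.

It follows that $n\mapsto\frac12+\psi(n)$ extends to a homomorphism $H\to\T$. It has the form $n\mapsto n\theta$, and
$\|n\theta\|\ge\frac12-a=\delta$ for $n\in S$.
\end{proof}

If $\rho>3$, then $\kappa(S)>\frac14$ by \eqref{eq:classical}. The map $x\mapsto x\theta$ gives
$\chi_c(G(S))\le1/\kappa(S)$, and Lemma~\ref{lem:winding} gives the reverse inequality. This proves (b).

\subsection{Splitting a tooth}

For $d,d'>0$, let
\[
P(d,d')=[d,1]\cup[M,M+1-d'],
\]
where an interval with reversed endpoints is empty. By considering the last tooth which begins
before $x$, we see that a closed interval $[x,x']$ contains no tooth of $C(s)$ if and only if
\begin{equation}
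\label{eq:no tooth}
\sigma<x\quad\mbox{and}\quad x'<\sigma+M+1\qquad\mbox{for some }\sigma\in s+M\Z .
\end{equation}
In that case $[x,x']\cap C(s)\subset\sigma+P(d,d')$, where $d=x-\sigma$ and $d'=\sigma+M+1-x'$. Equality holds when $d,d'\le1$.

Now let $0<d,d'\le1$ and stretch $P(d,d')$ by a factor $r$. For $\sigma\in\R$ and $b\in\Z$, define
\begin{align*}
a_1&=rd-\sigma, & a_2&=\sigma+M+1-r,\\
a_3&=(r-b)M-\sigma, & a_4&=\sigma+(b+1)M+1-r(M+1-d').
\end{align*}
Applying \eqref{eq:no tooth} to the two stretched intervals, with $\sigma$ and $\sigma+bM$ respectively, proves the following.

\begin{lemma}
\label{lem:split}
The set $rP(d,d')$ contains no tooth of $C(s)$ if and only if $a_1,\ldots,a_4$ are all positive for some
$\sigma\in s+M\Z$ and $b\in\Z$. In that case
\[
rP(d,d')\cap C(s)\ \subset\ \sigma+\Big(P(a_1,a_2)\cup\big(bM+P(a_3,a_4)\big)\Big),
\]
with equality if every $a_j\le1$.
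\end{lemma}

The shift $\sigma$ cancels from the sums
\begin{equation}
\label{eq:sums}
a_2+a_3=r(M-1)-(b-1)M+1,\qquad a_1+a_4=(b+1)M+1-r(M+1-d-d').
\end{equation}


\section{Proof of Theorem~\ref{thm:three}}
\label{three}

In this section $M=3$, so that $\delta=\frac13$.

\subsection{Proof of (a)}

Let $\rho=\frac{23}6$. By {\bf (R)} and Proposition~\ref{prop:reduction}(a), it suffices to show that one of $E_1,E_2,E_3$
contains a tooth. Suppose that none does.

\smallskip\noindent
{\em The first two steps.}
Up to translation, $E_1=P(d,d')$ with $4-d-d'=r_1$, so $d+d'\le\frac16$. Lemma~\ref{lem:split} gives an integer $b$ and positive
numbers $a_1,\ldots,a_4$ with
\[
I:=a_2+a_3=2r_2-3b+4,\qquad A:=a_1+a_4=3b+4-r_1r_2 .
\]
Since $r_1r_2>13$, we have $b\ge4$. Also $\frac{3b-4}2<r_2<\frac6{23}(3b+4)$, so $33b<140$. Hence $b=4$, and
\begin{equation}
\label{eq:budget}
A+\tfrac{23}{12}I\ \le\ A+\tfrac{r_1}2I\ =\ 16-4r_1\ \le\ \tfrac23 .
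\end{equation}
In particular every $a_j<1$, and up to translation,
\[
E_2=[a_1,1]\cup[3,4-a_2]\cup[12+a_3,13]\cup[15,16-a_4].
\]

\smallskip\noindent
{\em The third ratio is slightly larger than $4$.}
Write $t=r_3$. Let $\sigma_1,\ldots,\sigma_4\in s_3+3\Z$ be the numbers given by \eqref{eq:no tooth} for the four intervals of
$tE_2$. Write $\sigma_2=\sigma_1+3b_1$ and $\sigma_4=\sigma_3+3b_2$, and put $D_1=a_1+a_2$, $D_2=a_3+a_4$.
Applying \eqref{eq:sums} to each pair of intervals, we get
\[
\frac{3b_j-4}{2}<t<\frac{3b_j+4}{4-D_j},\qquad j=1,2 .
\]
By \eqref{eq:budget}, $D_1+D_2\le\frac23$, so $D_j\le\frac13$ for some $j$. For this $j$, the inequality $t>\frac{39}{11}$ forces
$b_j\ge4$, while $11(3b_j-4)<6(3b_j+4)$ forces $b_j\le4$. Therefore $4<t<\frac{48}{11}$. For the other index, we then have
$3b_j-4<\frac{96}{11}$ and $3b_j+4>\frac{40}3$. Thus $b_1=b_2=4$.

\smallskip\noindent
{\em The two pairs cannot be cut at once.}
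Put $f=t-4\in(0,\frac4{11})$, $\sigma=\sigma_1$ and $u=12t-(\sigma_3-\sigma_1)$. Then $u=12f-3c$ for some integer $c$. The four
instances of \eqref{eq:no tooth} now read
\begin{align*}
f&<\sigma<ta_1, & 4f-ta_2&<\sigma<3f,\\
u+f&<\sigma<u+ta_3, & u+4f-ta_4&<\sigma<u+3f .
\end{align*}
They imply $|u|<2f$, that is, $10f<3c<14f$. Since $0<14f<6$, we must have $c=1$. They also imply
\[
tI>4f-u=3-8f\qquad\mbox{and}\qquad tA>4f+u=16f-3 .
\]
Consequently,
\[
t\big(A+\tfrac{23}{12}I\big)>\tfrac{11}4+\tfrac23f>\tfrac83+\tfrac23f=\tfrac23t ,
\]
which contradicts \eqref{eq:budget}. Hence $\kappa(S)\ge\frac13$, and $\chi(G(S))\le3$.

\subsection{Proof of (b)}

Let $\rho=3.58$. The following schedule is fatal. In each row, the third column contains $r_iE_{i-1}$ and the last column
contains $E_i$. We abbreviate $X=\{0,162\}$.

\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|l|c|l}
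$i$ & $r_i$ & after stretching & $s_i$ & after cutting\\ \hline
1 & $3.58$ & $[0,3.58]$ & $-0.21$ & $[0,0.79]\cup[2.79,3.58]$\\
2 & $3.58$ & $[0,2.83]\cup[9.98,12.8164]$ & $-0.09$ & $[0,0.91]\cup[11.91,12.8164]$\\
3 & $3.78$ & $[0,3.45]+\{0,45\}$ & $-0.275$ & $([0,0.725]\cup[2.725,3.45])+\{0,45\}$\\
4 & $3.6$ & $([0,2.61]\cup[9.81,12.42])+X$ & $-0.29$ & $([0,0.71]\cup[11.71,12.42])+X$\\
5 & $97/27$ & $[0,2.62]+6\Z$ & $-0.69$ & $([0,0.31]\cup[2.31,2.62])+6\Z$\\
6 & $4$ & $[0,1.48]+3\Z$ & $1.75$ & $\emptyset$
\end{tabular}
\end{center}

In row 3, the two stretched intervals lie in $[0,3.44]$ and $[45.01,48.45]$. In row 5, they lie in $[0,2.56]$ and
$[42.06,44.62]$, and $162\cdot\frac{97}{27}=582\in6\Z$. In row 6, they are $[0,1.24]$ and $[9.24,10.48]$.

Proposition~\ref{prop:reduction}(b) with $q=4$ gives a finite $3.58$-lacunary set $S$ with $\kappa(S)<\frac13$. A proper
coloring of $G(S)$ with the three colors $0,\frac13,\frac23\in\T$ would contradict Lemma~\ref{lem:winding}. Four colors suffice by
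\eqref{eq:classical}. This completes the proof of Theorem~\ref{thm:three}.


\section{Proof of Theorem~\ref{thm:large}}
\label{large}

Let $\rho\ge100$, $m=\lfloor\rho\rfloor$ and $f=\{\rho\}$. We write $M=\rho-1+\Delta$, where $0<\Delta\le3/\rho$.
By Proposition~\ref{prop:reduction}, our task is to locate the value of $\Delta$ at which fatal schedules appear.

\subsection{The two constraints}

With \eqref{eq:sums} in mind, define for $b\in\Z$
\[
I_b(r)=r(M-1)-(b-1)M+1,\qquad A_b(r)=(b+1)M+1-\rho r .
\]
The first function increases with $r$ and the second decreases. The combination
\[
Q_b=(M-1)A_b(r)+\rho I_b(r)=bM(\Delta-2)+(M+1)(M-1+\rho)
\]
does not depend on $r$. Note that $A_b(\rho)$ increases with $b$, while $Q_b$ decreases with $b$.

Writing $b=\rho+x$ and expanding, we find
\begin{align}
A_b(\rho)&=x(\rho-1)+\Delta(\rho+1+x), \label{eq:A}\\
Q_b&=-2x(\rho-1)+\Delta(\rho^2+x\rho-3x-2)+\Delta^2(\rho+x+1). \notag
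\end{align}
For $|x|\le1$, the bounds on $\Delta$ and $\rho$ give
\begin{equation}
\label{eq:Q}
\big|Q_b-(\Delta\rho^2-2x\rho)\big|\le6 .
\end{equation}
We will use $b=m$, where $x=-f$, and $b=m+1$, where $x=1-f$. These two cases produce the two branches of $\vf$.

\subsection{The lower bound}

If $\vf(\rho)\le8/\rho^2$, the bound follows from \eqref{eq:classical}. Otherwise take $\Delta=\vf(\rho)-8/\rho^2$. We show that
for every schedule, $E_1$ or $E_2$ contains a tooth.

Suppose not. Up to translation, $E_1=P(d,d')$ with $M+1-d-d'=r_1\ge\rho$, so $d+d'\le\Delta<1$. By Lemma~\ref{lem:split} and
\eqref{eq:sums}, there is an integer $b$ with $I_b(r_2)>0$ and $A_b(r_2)>0$. Since $r_2\ge\rho$, it follows that
\[
A_b(\rho)>0\qquad\mbox{and}\qquad Q_b>0 .
\]
If $b\le m$, we use \eqref{eq:A} together with $f\ge\Delta+8/\rho^2$ and $\Delta\le2/\rho$ to get
\[
A_b(\rho)\le-f(\rho-1)+\Delta(\rho+1)\le2\Delta-\frac{8(\rho-1)}{\rho^2}<0 .
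\]
If $b\ge m+1$, then \eqref{eq:Q} gives
\[
Q_b\le Q_{m+1}\le\Delta\rho^2-2(1-f)\rho+6\le-2 .
\]
Both cases are impossible. By {\bf (R)} and Proposition~\ref{prop:reduction}(a), $1/(1-2\delta(\rho))\ge M$, as required.

\subsection{The upper bound}

Take $\Delta=\vf(\rho)+34/\rho^2$, which is at most $3/\rho$. We construct a fatal schedule with three steps.
Let $b=m$ if $\vf(\rho)=f$, and let $b=m+1$ otherwise. In both cases \eqref{eq:A} and \eqref{eq:Q} give
\begin{equation}
\label{eq:margin}
A_b(\rho)\ge\frac{34}\rho\qquad\mbox{and}\qquad Q_b\ge28 .
\end{equation}

\smallskip\noindent
{\em Step 1.}
Take $r_1=\rho$, and choose $s_1$ so that $E_1$ is a translate of $P(\Delta/2,\Delta/2)$.

\smallskip\noindent
{\em Step 2.}
Let $r_2$ be the least number $r\ge\rho$ with $I_b(r)\ge14/\rho$. Then $A_b(r_2)\ge14/\rho$ as well. If $r_2=\rho$, this is
contained in \eqref{eq:margin}. If $r_2>\rho$, then $(M-1)A_b(r_2)=Q_b-14\ge14$, and $M-1<\rho$.

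In Lemma~\ref{lem:split}, choose $\sigma$ so that $a_2=a_3$. Since $d=d'$, we have $a_1+a_2=a_3+a_4$, and therefore $a_1=a_4$.
By \eqref{eq:sums}, all four numbers are at least $\ve:=7/\rho$. Thus, up to translation,
\[
E_2\subset P(\ve,\ve)+\{0,bM\}.
\]

\smallskip\noindent
{\em Step 3.}
Note that $0.98<M/b<2$. Let $j$ be the least positive integer with $u:=jM/b\ge7$, so that $j\le8$ and $u<9$. Take
\[
r_3=t:=m+1+j/b\in[\rho,\rho+2].
\]
Then $tbM\in M\Z$ and $tM\equiv u\pmod M$. Since $t\ve\ge7$, we obtain
\[
tE_2\ \subset\ \big([t\ve,t]\cup[u,u+t-t\ve]\big)+M\Z\ \subset\ [7,t+2]+M\Z .
\]
The interval $[7,t+2]$ has length at most $\rho-3<M-1$, so it lies in a gap of a suitable comb $C(s_3)$. Hence $E_3=\emptyset$.

\medskip
Proposition~\ref{prop:reduction}(b) applies with $q=m+1$ and gives $1/(1-2\delta(\rho))<M$. This proves the upper bound.
The expansion of $\delta(\rho)$ follows by taking reciprocals, since $0\le\vf(\rho)\le2/\rho$. The proof of
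Theorem~\ref{thm:large} is complete.


\end{document}
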